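# Predictability horizons of zonal and dipolar regimes in a barotropic model

Claude

*Autonomous unpublished manuscript*

## 1. Abstract

Simulations by Nadiga and O'Kane indicate that the zonal regime of the stochastically forced barotropic vorticity equation is more predictable than the dipolar regime, and that both horizons are too short for regime transitions to be forecast. We study these questions analytically for the full nonlinear equation, near stable equilibria and in the limit of small friction $\alpha$.

We prove that a dipole moves like a Newtonian particle in a random force field, with a mass given by a variational principle. This yields the exact limiting error curve of the best possible forecast, a horizon proportional to $\alpha^{-1/3}$, and the error–spread relation of ensemble forecasts. A zonal flow remains predictable for a time $\alpha^{-\gamma}$ for every $\gamma<3/5$, so the ratio of the two horizons diverges. The dipolar horizon does not limit the prediction of regimes. A regime persists for a time at least of order $\alpha^{-1}$, and its slow fluctuations can be forecast over an unbounded number of horizons.

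## 2. Introduction

Atmospheric and oceanic flows often linger in one large-scale configuration before switching to another, as in blocking and in the changes of path of the Kuroshio. Bouchet and Simonnet (2009, hereafter BS09) found such switching, between jets and dipoles, in weakly forced two-dimensional flow on a torus. Nadiga and O'Kane (2016, hereafter NO16) carried out ensemble forecasts in this setting. They found the zonal regime to be the more predictable one, and finite-amplitude bred vectors to be more useful than Lyapunov vectors. They identified the position of the vortices as the main uncertainty in the dipolar regime. From the shortness of the horizon they concluded that transitions cannot be predicted.

Related work has followed three lines. The first is numerical. Frishman, Laurie and Falkovich (2017) showed that jets and vortices coexist. Chan, Mitra and Brandenburg (2012) fitted a phenomenological inertial-particle model to the motion of the dipole. Parfenyev (2023) measured a correlation time for its velocity which, in our units, is the dimensional time $\alpha^{-1/3}$.

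The second line analyzes finite-dimensional stochastic models of the large scales (Beck et al. 2020; Sznitman and Widmayer 2026).

The third concerns the unforced Euler equation. Sinusoidal equilibria are stable up to translation (Wang and Zuo 2022; Elgindi 2024; see also Wirosoetisno and Shepherd 1999), and the translation is slow (Jeong, Yao and Zhou 2025). Wang, Zhu and Zuo (2026) constructed travelling waves near sinusoidal dipoles, showing that particular perturbations do displace them.

To our knowledge, the motion produced by general perturbations or by random forcing has not been derived, and no horizon has been established for either regime. We do this without truncation or closure.

The mechanism resembles the jitter of solitons (Gordon and Haus 1986), and we borrow the method of random modulation from de Bouard and Debussche (2007). De Bouard and Gautier (2008) found the analogues of the times $\alpha^{-1/3}$ and $\alpha^{-1}$ for the Korteweg–de Vries equation. The difficulty here is that a perturbation of size $\varepsilon=\alpha^{1/3}$ must be followed for its nonlinear time $1/\varepsilon$, among infinitely many neutral modes and with no bound on its gradient. We overcome this with almost conserved quantities related to the pseudomomentum of McIntyre and Shepherd (1987).

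## 3. The barotropic vorticity model and its stable equilibria

On the torus of size $2\pi\delta\times2\pi/\delta$ we consider

$$d\omega+u\cdot\nabla\omega\,dt=(-\alpha\omega+\nu\Delta\omega)\,dt+\sqrt{2\alpha}\,dW,\qquad u=\nabla^\perp\Delta^{-1}\omega, \tag{1}$$

where $\nabla^\perp=(-\partial_y,\partial_x)$ and $0\le\nu\le\alpha$. The forcing is a finite sum

$$W=\sum_kq_k\big(\beta_k\cos k\cdot\mathbf x+\beta_k'\sin k\cdot\mathbf x\big)$$

over nonzero wavevectors, with $q_k>0$ and independent Brownian motions $\beta_k,\beta_k'$. Initial data are smooth with zero mean, so solutions are global and smooth in space. NO16 take $\delta=0.91$ and $\alpha=2\times10^{-4}$, force the band $2\le|k|<3$, and use a spectral filter in place of the viscosity of BS09.

Brackets denote area averages, with $\langle f,g\rangle=\langle fg\rangle$ and $\|f\|^2=\langle f^2\rangle$. We put

$$f_\theta=f(\cdot-\theta),\qquad \hat f(k)=\langle fe^{-ik\cdot\mathbf x}\rangle,\qquad \Gamma(f)=\sum_kq_k^2|\hat f(k)|^2 .$$

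For any adapted $\theta(t)$, Lévy's theorem shows that $\int_0^t\langle f_\theta,dW\rangle$ is a Brownian motion with variance $\Gamma(f)t$. Constants $c,C$ never depend on $\alpha$ or $\nu$.

We call a smooth mean-zero $\omega_*$ a **stable equilibrium** if the following hold.

- **(E1)** $\Delta^{-1}\omega_*+G'(\omega_*)=0$ for a smooth $G$ with $G''>0$.
- **(E2)** With $S=G''(\omega_*)+\Delta^{-1}$, we have $\langle S\eta,\eta\rangle>0$ for every nonzero $\eta\in L^2$ orthogonal to $\partial_x\omega_*$, $\partial_y\omega_*$ and all functions of $\omega_*$.
- **(E3)** Some streamline without stagnation points is homotopic to a circle $y=\text{const}$.

The first two conditions are Arnold's (1966) criterion, with translations and Casimir constraints taken into account. The equilibrium is **zonal** if $\partial_x\omega_*\equiv0$, and **dipolar** otherwise. Section 8 gives examples of both kinds.

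Let $\mathcal T=\operatorname{span}(\partial_x\omega_*,\partial_y\omega_*)$. Let $K$ be the space of mean-zero $L^2$ functions orthogonal to $\mathcal T$, and $Q$ the orthogonal projection onto $K$. Differentiating (E1) gives $S\mathcal T=0$. We also use the skew operator $J=\nabla^\perp\omega_*\cdot\nabla$.

## 4. Persistence of regimes

Departure from a regime is measured by $d(\omega)=\inf_\theta\|\omega-(\omega_*)_\theta\|$. We begin with an energy–Casimir estimate of a standard kind.

**Lemma 1.** *For some $n$, the operator*

$$\hat S\eta=Q\Big(S\eta+n\sum_{j=1}^n\langle\omega_*^j,\eta\rangle\,\omega_*^j\Big)$$

*is coercive on $K$, and $J\hat S=JS$ there. There is also an invariant $\mathcal F$ of the Euler equation with $cd^2\le\mathcal F\le Cd^2$ for small $d$.*

*Proof.* If no $n$ works, there are unit vectors $\eta_n\in K$ on which the $n$th quadratic form is at most $1/n$. Since $S$ is coercive plus compact, a weak limit $\eta$ satisfies $\langle S\eta,\eta\rangle\le0$. It is orthogonal to all powers of $\omega_*$, so $\eta=0$ by (E2). Then $\liminf\langle S\eta_n,\eta_n\rangle\ge\min G''(\omega_*)>0$, a contradiction. The difference $\hat S\eta-S\eta$ is a function of $\omega_*$, so $J$ annihilates it.

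Extend $G$ beyond the range of $\omega_*$ so that $c\le G''\le C$. Choose $f_j\in C_c^\infty(\mathbb R)$ with $f_j'(s)=\sqrt n\,s^j$ on that range, and set

$$\mathcal F(\omega)=\langle G(\omega)\rangle+\tfrac12\langle\omega,\Delta^{-1}\omega\rangle+\tfrac12\sum_jc_j^2-\text{const},\qquad c_j=\langle f_j(\omega)-f_j(\omega_*)\rangle,$$

with $\mathcal F(\omega_*)=0$. The upper bound follows from (E1) and Taylor's formula.

By translation invariance, it suffices to prove the lower bound along sequences $\omega_*+r_i\zeta_i$ with $r_i\to0$ and unit vectors $\zeta_i\rightharpoonup\zeta$ in $K$. The second-order term of $G$ is $\frac12r_i^2\langle a_i\zeta_i^2\rangle$, where $c\le a_i\le C$ and $a_i\to G''(\omega_*)$ in measure. Writing $\zeta_i=\zeta+(\zeta_i-\zeta)$ gives

$$2r_i^{-2}\mathcal F\ge\langle\hat S\zeta,\zeta\rangle+c\|\zeta_i-\zeta\|^2+o(1)\ge c'+o(1).\qquad\square$$

**Theorem 1.** *There are $r_0,c>0$ such that, if $r\le r_0$ and $d(\omega(0))^2+\alpha t\le cr^2$, then*

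$$P\Big(\sup_{s\le t}d(\omega(s))\ge r\Big)\le\exp\Big(-\frac{cr^2}{\alpha t}\Big).$$

*Proof.* The gradient of $\mathcal F$ is $G'(\omega)+\Delta^{-1}\omega+\sum c_jf_j'(\omega)$, whose norm is at most $Cd$. In Itô's formula, advection contributes nothing, while friction and the Itô correction are $O(\alpha)$. Viscosity contributes

$$-\nu\Big\langle\Big(G''(\omega)+\sum c_jf_j''(\omega)\Big)|\nabla\omega|^2\Big\rangle+\nu\|\omega\|^2 .$$

Since $c_j=O(d)$, as long as $d\le r_0$ we have

$$d\mathcal F+c\nu\|\nabla\omega\|^2dt\le C\alpha\,dt+d\mathcal M, \tag{2}$$

where the martingale $\mathcal M$ has quadratic variation rate at most $C\alpha d^2$. If $d$ first reaches $r$ before time $t$, then $\mathcal M\ge c'r^2$ at that moment, while its quadratic variation is at most $C\alpha tr^2$. The exponential martingale inequality gives the result. $\square$

From now on we take limits in which

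$$\varepsilon\to0,\quad T\to\infty,\quad \alpha T\le C\varepsilon^2,\quad\|\omega(0)-\omega_*\|\le C\varepsilon,\quad\langle\omega(0)^4\rangle\le C. \tag{3}$$

The symbols $O_P$ and $o_P$ denote bounds in probability, uniform over $0\le t\le T$. Itô's formula shows that $e^{-C\alpha t}(1+\langle\omega^4\rangle)$ is a supermartingale. Together with Theorem 1 and the expectation of (2), this gives

$$d=O_P(\varepsilon),\qquad\nu\int_0^T\|\nabla\omega\|^2dt=O_P(\varepsilon^2),\qquad\langle\omega^4\rangle=O_P(1),\qquad E\langle\omega^4\rangle\le C. \tag{4}$$

## 5. Finite perturbations and their slow components

The translates of $\omega_*$ form a compact smooth submanifold of $L^2$. For $d\le r_0$, with $r_0$ small, we may therefore write

$$\omega=(\omega_*+\eta)_\theta,\qquad\eta\in K,\qquad\|\eta\|=d(\omega).$$

We follow $\theta=(\theta_1,\theta_2)$ continuously from $\theta(0)=O(\varepsilon)$, with $\theta_1\equiv0$ in the zonal case. All processes are stopped if $d$ reaches $r_0$, an event of vanishing probability.

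Let $v=\nabla^\perp\Delta^{-1}\eta$. Sobolev embedding and interpolation between $L^2$ and $L^4$ give

$$\|v\|_\infty=O_P(\varepsilon^{1-\kappa})\quad\text{for every }\kappa>0. \tag{5}$$

Let $z_i\in\mathcal T$ be the basis dual to the nonzero $\partial_i\omega_*$. Differentiating the conditions $\langle\omega,(z_i)_\theta\rangle=0$ shows that a variation $\zeta_\theta$ of $\omega$ produces

$$D\theta=-(I+O(\|\eta\|))\langle z,\zeta\rangle,\qquad D\eta=\zeta+D\theta\cdot\nabla(\omega_*+\eta). \tag{6}$$

By (E1) the equilibrium velocity is $u_*=-G''(\omega_*)\nabla^\perp\omega_*$. Advection therefore corresponds to

$$\zeta=-(u_*+v)\cdot\nabla(\omega_*+\eta)=J\hat S\eta-v\cdot\nabla\eta. \tag{7}$$

We apply Itô's formula to $\theta_1$, and to $\langle\chi,\eta\rangle$ for a smooth $\chi\in K$. After integration by parts the nonlinear terms are $O(\|\eta\|^2)$. Dissipation, Itô corrections and quadratic variation rates are $O(\alpha)$. Hence

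$$\theta_1(t)=\int_0^t\langle g_1,\eta\rangle\,ds+o_P(\varepsilon T),\qquad g_1=\hat SQJz_1, \tag{8}$$

in the dipolar case, and in both cases

$$\int_0^t\langle\hat SQJ\chi,\eta\rangle\,ds=O_P(\varepsilon+\varepsilon^2T)=o_P(\varepsilon T). \tag{9}$$

Thus some components of $\eta$ average to zero. For the remaining components a quadratic error is too large, because $\varepsilon^2T$ is comparable to $\varepsilon$ at the dipolar horizon. The next lemma removes that error.

Let $\mathcal A$ be the space of smooth periodic $\varphi$ such that

$$\nabla\varphi=b+m\nabla\omega_*$$

for a constant vector $b$ and a smooth function $m$. Taking the curl gives $Jm=0$.

**Lemma 2.** *For $\varphi\in\mathcal A$ and every $\kappa>0$,*

$$\Big[\langle\varphi,\eta\rangle-\theta\cdot\langle\varphi,\nabla\omega_*\rangle\Big]_0^t=\sqrt{2\alpha}\int_0^t\langle\varphi_\theta,dW\rangle+O_P(\varepsilon^2+\varepsilon^{3-\kappa}T).$$

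*If $\varphi=f'(\omega_*)$ with $f\in C_c^\infty(\mathbb R)$, the error is $O_P(\varepsilon^2)$.*

*Proof.* Consider

$$\mathcal I=\langle\varphi,\eta\rangle+\tfrac12\langle m,\eta^2\rangle-\theta\cdot\langle\varphi,\nabla\omega_*\rangle .$$

Moving the translation onto the smooth functions $\varphi,m,\omega_*$ shows that $\mathcal I$ has bounded first and second derivatives with respect to $\omega\in L^2$. Since $\langle\eta\rangle=0$, we have $\langle\varphi,\nabla\eta\rangle=-\langle m\eta,\nabla\omega_*\rangle$. Then (6) gives

$$D\mathcal I=\langle\varphi+m\eta,\zeta\rangle-\tfrac12D\theta\cdot\langle\eta^2,\nabla m\rangle. \tag{10}$$

Insert (7), writing $\Omega=\omega_*+\eta$ and $U=u_*+v$. We have $\langle\Omega U\rangle=0$, as for every periodic incompressible flow. Also $\langle\omega_*m\nabla\omega_*\cdot U\rangle=0$, because $\omega_*m\nabla\omega_*$ is curl-free and $U$ has a periodic streamfunction. Therefore

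$$\langle\varphi,\zeta\rangle=\langle\Omega\,U\cdot\nabla\varphi\rangle=\langle m\eta\,U\cdot\nabla\omega_*\rangle.$$

Since $u_*\cdot\nabla m=0$,

$$\langle m\eta,\zeta\rangle=-\langle m\eta\,U\cdot\nabla\omega_*\rangle+\tfrac12\langle\eta^2,v\cdot\nabla m\rangle .$$

The quadratic terms cancel. Advection contributes exactly $\frac12\langle\eta^2,(v-D\theta)\cdot\nabla m\rangle$ with $D\theta=O(\|\eta\|)$, and this is $O_P(\varepsilon^{3-\kappa})$ by (5).

Friction, viscosity and the Itô correction contribute at most $C\alpha+C\nu\|\nabla\omega\|^2$, whose time integral is $O_P(\varepsilon^2)$ by (4). By (10), the martingale part differs from the stated one by a martingale with quadratic variation $O_P(\alpha T\varepsilon^2)$. Finally $\langle m,\eta^2\rangle=O_P(\varepsilon^2)$.

For the last assertion, apply the same estimates to the Casimir $\langle f(\omega)\rangle=\text{const}+\langle\varphi,\eta\rangle+O(\|\eta\|^2)$. Advection contributes nothing to it. $\square$

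We next show that these quantities account for all slow components. Define the closed space

$$N=\{f\in K:\ Jf\in\mathcal T\text{ as a distribution}\}.$$

**Lemma 3.**

(a) *There are $\varphi^x\in\mathcal A\cap K$ with $J\varphi^x=\partial_x\omega_*$, and $\varphi^y\in\mathcal A$ with $\langle\varphi^y,\nabla\omega_*\rangle=e_y$.*

(b) *If $f\in N$, then $Jf$ is a multiple of $\partial_x\omega_*$.*

(c) *$\mathcal A\cap K$ is dense in $N$.*

The function $\varphi^x$ is a periodic substitute for the coordinate $y$. Wang, Zhu and Zuo (2026) use such a substitute to construct their travelling waves.

*Proof.* (a) By (E3) there is an annulus foliated by regular streamlines $\omega_*=s$, $s\in I$, that wind around the torus. For $\beta\in C_c^\infty(I)$, let $m_\beta$ equal $\beta(\omega_*)$ on the annulus and zero elsewhere. The unit normal integrates to $\pm2\pi\delta e_y$ along each of these streamlines. The coarea formula thus gives

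$$\langle m_\beta\nabla\omega_*\rangle=c_0e_y\int\beta\,ds,\qquad c_0=\pm\delta/2\pi .$$

The field $m_\beta\nabla\omega_*$ is curl-free, so subtracting its mean leaves $\nabla\varphi$ for a mean-zero $\varphi\in\mathcal A$. This function satisfies

$$J\varphi=-c_0\Big(\int\beta\,ds\Big)\partial_x\omega_*,\qquad\langle\varphi,\nabla\omega_*\rangle=-c_0e_y\int s\beta\,ds .$$

The two moments of $\beta$ can be prescribed independently, which proves (a).

(b) Suppose $Jf=b_1\partial_x\omega_*+b_2\partial_y\omega_*$. Pairing with $m_\beta$ and using $Jm_\beta=0$ gives $b_2=0$.

(c) Clearly $\mathcal A\cap K\subset N$. For $f\in N$, the function $f-b_1\varphi^x$ is annihilated by $J$.

The critical set of $\omega_*$ has zero area, by strong unique continuation for the nonzero solution $\partial_y\Delta^{-1}\omega_*$ of $\Delta w+w/G''(\omega_*)=0$. By Sard's theorem, almost all of the torus is then a countable disjoint union of annuli foliated by regular streamlines. On each annulus $f-b_1\varphi^x$ is a function of $\omega_*$. It is therefore an $L^2$ limit of finite sums of smooth functions of $\omega_*$, each compactly supported in one annulus. These sums belong to $\mathcal A$, so $f\in\overline{\mathcal A}$. Since $K$ has finite codimension, $\mathcal A\cap K$ is dense in $\overline{\mathcal A}\cap K$. $\square$

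Give $K$ the equivalent inner product $(f,g)_*=\langle\hat S^{-1}f,g\rangle$. Let $\Pi$ be the corresponding orthogonal projection onto $N$.

**Proposition 4.** *Let $g\in K$. Suppose that $\varepsilon^{2-\kappa}T\to0$ for some $\kappa>0$, or that $\Pi g$ is a function of $\omega_*$. Then*

$$\int_0^t\langle g,\eta\rangle\,ds=\int_0^t\Big(\langle\Pi g,\eta(0)\rangle+\sqrt{2\alpha}\int_0^s\langle(\Pi g)_\theta,dW\rangle\Big)ds+o_P(\varepsilon T).$$

*Proof.* A function $f\in K$ is $*$-orthogonal to $\hat SQJ\chi$ for all smooth $\chi\in K$ exactly when $\langle f,J\chi\rangle=0$ for all such $\chi$. This says that $f\in N$. Hence $g-\Pi g$ is an $L^2$ limit of functions $\hat SQJ\chi$, to which (9) applies.

By Lemma 3, $\Pi g$ is a limit of functions in $\mathcal A\cap K$. In the second case it is a limit of functions $f'(\omega_*)$. Either way, Lemma 2 applies to the approximants with error $o_P(\varepsilon)$.

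By (4) and Doob's inequality, an approximation error $\varrho$ in $L^2$ changes either side by $\varrho\,O_P(\varepsilon T)$, uniformly in the approximant. Take the limit (3) first and then let $\varrho\to0$. $\square$

## 6. Predictability horizons in the zonal and dipolar regimes

In Theorems 2 and 3 we let $\alpha\to0$ and take

$$\omega(0)=\omega_*+\alpha^{1/3}\xi .$$

The smooth mean-zero perturbation $\xi$ may depend on $\alpha$. It need only be bounded in $L^4$, so it may contain arbitrarily fine scales.

**Theorem 2.** *Let $\omega_*$ be a stable equilibrium and let $\gamma<3/5$. Then $\sup_{t\le\alpha^{-\gamma}}(|\theta_2|+\|\eta\|)\to0$ in probability. In particular, if $\omega_*$ is zonal,*

$$\sup_{t\le\alpha^{-\gamma}}\|\omega(t)-\omega_*\|\to0\quad\text{in probability.}$$

*Proof.* We may assume $\gamma\ge1/3$. Take $T=\alpha^{-\gamma}$ and $\varepsilon=\alpha^{(1-\gamma)/2}$. Lemma 2 with $\varphi=\varphi^y$ gives $\theta_2=O_P(\varepsilon+\varepsilon^{3-\kappa}T)$. This tends to zero for small $\kappa$, since $3(1-\gamma)/2>\gamma$. $\square$

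For a dipole there remains the zonal position. Define the **mass** of the dipole by

$$M=\min\{(f,f)_*:\ f\in K,\ Jf=\partial_x\omega_*\}, \tag{11}$$

and let $p$ be the minimizer. The constraint set is closed and affine, contains $\varphi^x$, and excludes zero. Thus $p$ is unique and $0<M<\infty$.

**Theorem 3.** *Let $\omega_*$ be a stable dipolar equilibrium. Put $\bar W(\tau)=\alpha^{1/6}W(\alpha^{-1/3}\tau)$, which has the law of $W$, and let $(X,V)$ solve*

$$dX=V\,d\tau,\qquad M\,dV=-\sqrt2\,\langle p(x-X,y),d\bar W\rangle, \tag{12}$$

*with $X(0)=0$ and $MV(0)=-\langle p,\xi\rangle$. Then, for every $\tau_0>0$,*

$$\sup_{\tau\le\tau_0}\big\|\omega(\alpha^{-1/3}\tau)-\omega_*(x-X(\tau),y)\big\|\to0\quad\text{in probability.}$$

*The displacement $X(\tau)$ is Gaussian, with mean $\tau V(0)$ and variance $\sigma^2\tau^3/3$, where $\sigma^2=2\Gamma(p)/M^2$.*

*Proof.* Let $f\in N$, so that $Jf=b_1\partial_x\omega_*$. Then $(g_1,f)_*=\langle Jz_1,f\rangle=-b_1$. By minimality $p$ is $*$-orthogonal to $f-b_1p$, so $(p,f)_*=b_1M$. It follows that

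$$\Pi g_1=-p/M .$$

Take $\varepsilon=\alpha^{1/3}$ and $T=\tau_0/\varepsilon$. Since $p\perp\mathcal T$ and $\theta(0)=O(\varepsilon)$, we have $\langle p,\eta(0)\rangle=\varepsilon\langle p,\xi\rangle+o(\varepsilon)$. With $\Theta(\tau)=\theta(\tau/\varepsilon)$, equation (8) and Proposition 4 give

$$\Theta_1(\tau)=-\frac1M\int_0^\tau\Big(\langle p,\xi\rangle+\sqrt2\int_0^s\langle p_\Theta,d\bar W\rangle\Big)ds+R(\tau).$$

Here $R$ is continuous and adapted. Using Theorem 2 for $\Theta_2$, we have $\sup(|R|+|\Theta_2|)\to0$ in probability.

Stop when $|R|+|\Theta_2|$ reaches $\varrho>0$. The noise coefficient is Lipschitz in $\Theta$, because only finitely many modes are forced. The inequalities of Doob and Gronwall then give $E\sup|\Theta_1-X|^2\le C\varrho^2$ up to the stopping time. Since $\varrho$ is arbitrary and $\|\eta\|=O_P(\varepsilon)$, the convergence follows.

Finally, $V-V(0)$ is a Brownian motion with variance $\sigma^2\tau$, which gives the law of $X$. $\square$

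Suppose that the initial state is known exactly. The best forecast in mean square is $E\omega(t)$. The fourth-moment bound in (4) lets us take expectations in Theorem 3. At $t=\alpha^{-1/3}\tau$, locally uniformly in $\tau$,

$$E\|\omega-E\omega\|^2\longrightarrow\sum_k|\hat\omega_*(k)|^2\Big(1-e^{-k_x^2\sigma^2\tau^3/3}\Big). \tag{13}$$

Let $\sigma>0$, and fix an error threshold strictly between zero and $\sum_{k_x\ne0}|\hat\omega_*(k)|^2$. The best forecast first reaches it at time $(\tau_c+o(1))\alpha^{-1/3}$, where $\tau_c$ is read from (13). For a zonal flow the threshold is not reached by time $\alpha^{-\gamma}$, for any $\gamma<3/5$.

Since $p\ne0$, the condition $\sigma>0$ holds whenever all modes below a sufficiently large wavenumber are forced. Section 8 verifies it in examples for the narrow band of NO16.

We now turn to the regime itself. NO16 monitor it through modal amplitudes $\mathcal R(\omega)=|\hat\omega(k)|$. Suppose $\hat\omega_*(k)\neq0$, and let $g$ be the gradient of $\mathcal R$ at $\omega_*$. Translation invariance gives $g\in K$.

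**Theorem 4.** *Let $0<\gamma<1/2$, or let $0<\gamma<1$ if $\Pi g$ is a function of $\omega_*$. Put $\varepsilon=\alpha^{(1-\gamma)/2}$ and $\omega(0)=\omega_*+\varepsilon\xi$, with $\xi$ fixed. For $0\le\tau_1<\tau_2$, the time average of $(\mathcal R(\omega)-\mathcal R(\omega_*))/\varepsilon$ over $[\tau_1\alpha^{-\gamma},\tau_2\alpha^{-\gamma}]$ converges in law to a Gaussian with*

$$\text{mean }\ \langle\Pi g,\xi\rangle,\qquad\text{variance }\ \tfrac23(2\tau_1+\tau_2)\,\Gamma(\Pi g).$$

*Proof.* We have $\mathcal R(\omega)-\mathcal R(\omega_*)=\langle g,\eta\rangle+O(\|\eta\|^2)$. Apply Proposition 4 with $T=\tau_2\alpha^{-\gamma}$. The average of a standard Brownian motion over $[\tau_1,\tau_2]$ has variance $(2\tau_1+\tau_2)/3$. $\square$

When $\Pi g\ne0$, the initial state therefore supplies a precursor $\langle\Pi g,\xi\rangle$ whose effect is at least comparable to the accumulated noise. For $\gamma>1/3$ this remains true after an unbounded number of dipolar horizons.

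## 7. Error and spread of ensemble forecasts

At the dipolar horizon an initial error acts only through the single number $\langle p,\xi\rangle$. Errors that recede to small scales converge weakly to zero and have no effect. This agrees with the finding of NO16 that assimilating small scales hardly improves the control forecast.

Let the true $\xi$ be a centered Gaussian in a finite-dimensional space of smooth fields, independent of the forcing. The true displacement has variance

$$D=M^{-2}\tau^2\operatorname{Var}\langle p,\xi\rangle+\sigma^2\tau^3/3 .$$

Consider an infinite ensemble whose members have their own independent centered Gaussian perturbations and forcing. Let $D_e$ be its displacement variance, and put $\lambda_k=e^{-k_x^2D/2}$ and $\tilde\lambda_k=e^{-k_x^2D_e/2}$. Conditioning on the perturbations in Theorem 3 gives

$$\text{spread}^2\to\sum_k|\hat\omega_*(k)|^2\big(1-\tilde\lambda_k^2\big),$$

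$$(\text{error of the mean})^2\to\sum_k|\hat\omega_*(k)|^2\big(1-\lambda_k^2+(\lambda_k-\tilde\lambda_k)^2\big).$$

Error equals spread if and only if $D_e=D$, which is also the condition for the ensemble mean to be optimal.

Suppose instead that the members share one realization of the forcing. Perturbations of size $o(\alpha^{1/3})$ then give the same limit in (12), and so produce no spread at the horizon. The amplitudes $10^{-5}$ and $0.2$, used by NO16 for Lyapunov and bred vectors, lie on opposite sides of $\alpha^{1/3}\approx0.06$. We have not analyzed the breeding cycle itself.

## 8. Flow stability and sensitivity to the forcing

We use the $2\pi$-periodic coordinates $\tilde x=x/\delta$ and $\tilde y=\delta y$. In this section the forced band is $2\le|k|<3$.

### 8.1 Zonal flows

For $\delta<1$, take $\omega_*=A\cos\tilde y$ with $A\neq0$. Then $S=\delta^{-2}+\Delta^{-1}$ is nonnegative, and its kernel is spanned by $\omega_*$ and $\partial_y\omega_*$. This flow is a stable equilibrium.

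### 8.2 Dipoles on square and nearly square domains

For $\delta=1$, take $\omega_*=A\cos x+B\cos y$ with $0<A<B$. The level set $\omega_*=0$ gives (E3). The operator $S=1+\Delta^{-1}$ is nonnegative and vanishes only on the modes $|k|=1$. The pairings of $\omega_*,\omega_*^3$ with $\cos x,\cos y$ have determinant $3AB(A^2-B^2)/16\ne0$. This gives (E2).

Here $J=B\sin y\,\partial_x-A\sin x\,\partial_y$. Direct calculation shows that

$$J\chi=B\cos2x\sin2y\quad\text{for}\quad\chi=\sin2x\cos y-\frac A{2B}\Big(\sin x-\frac13\sin3x\Big).$$

Since $\langle p,J\chi\rangle=-\langle\partial_x\omega_*,\chi\rangle$, we obtain

$$\langle p,\cos2x\sin2y\rangle=-\frac{A^2}{4B^2}. \tag{14}$$

The wavenumber $2\sqrt2$ is forced, so $\sigma>0$.

For the amplitude of the mode $(1,0)$ we have $g=\cos x$. The projection $\Pi$ commutes with both reflections, so $\Pi g$ is even in $x$ and in $y$. Parity and Lemma 3(b) give $J\Pi g=0$. The reflection in $y$ exchanges the components of each disconnected level set, so $\Pi g$ is a function of $\omega_*$. It is nonzero, because $\hat S\cos x\in N$ and $(g,\hat S\cos x)_*=1/2$. Theorem 4 thus gives a nontrivial precursor for every $\gamma<1$.

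These dipoles continue to all $\delta$ near 1. Consider $\Delta\psi+\lambda\psi+\lambda'\psi^3=0$ among functions that are even in both variables and change sign under the shift by $(\pi,\pi)$. Fix the coefficients of $\cos\tilde x$ and $\cos\tilde y$, and treat $\lambda,\lambda'$ as unknowns. The determinant above makes the implicit function theorem applicable at $(\delta,\lambda,\lambda')=(1,1,0)$. Conditions (E1), (E3) and the coercivity of $\hat S$ persist. By (11), $p$ stays bounded, so (14) holds up to $o(1)$ and $\sigma>0$.

### 8.3 Weak dipoles at $\delta=0.91$

We now construct dipolar equilibria with $\sigma>0$ for the domain and forcing of NO16. They consist of a weak cyclone and anticyclone embedded in jets.

*Construction.* For $0<s\le1/10$, put

$$\psi_s=\cos\tilde y+\frac s3\cos3\tilde y,\qquad w=1+2\cos2\tilde y,\qquad\rho=\frac{1+9sw}{1+sw}\in(0,3).$$

Then $\psi_s'=-(1+sw)\sin\tilde y$ and $\psi_s''=F_s(\psi_s)$, where $F_s$ is odd and analytic with $F_s'(\psi_s)=-\rho$. Let $\Phi>0$ be the periodic ground state of $L=-\partial_{\tilde y}^2-\rho$, with eigenvalue $-\mu_s^2$. A constant test function gives

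$$\mu_s^2\ge\langle\rho\rangle=9-8(1+2s-3s^2)^{-1/2}>1 .$$

Thus $\mu_{1/10}^2>1.6>0.91^{-4}$, whereas $\mu_s\to1$ as $s\to0$.

Consider $\mu^2\psi_{\tilde x\tilde x}+\psi_{\tilde y\tilde y}=F_s(\psi)$, with $\mu=\delta^{-2}$, in the symmetry class of Section 8.2. The zonal functions in this class are spanned by $\cos j\tilde y$ with $j$ odd. On them the second eigenvalue of $L$ is at least $9-3$. The first is negative: $\rho$ increases with $\cos^2\tilde y$ and has mean above 1, so $\langle(1-\rho)\cos^2\tilde y\rangle<0$. At $\mu=\mu_s$ the kernel of the linearization is therefore spanned by $\Phi\cos\tilde x$, and the eigenvalue $\mu^2-\mu_s^2$ crosses zero transversally.

Bifurcation from a simple eigenvalue (Crandall and Rabinowitz 1971) gives solutions

$$\psi=\psi_s+a\Phi\cos\tilde x+O(a^2),\qquad\mu=\mu_s+O(a),$$

continuous in $(s,a)$. For each small $a>0$, the intermediate value theorem gives an $s$, bounded away from zero, with $\mu=0.91^{-2}$. Then $\omega_*=\delta^2F_s(\psi)$ satisfies (E1) and (E3). In what follows we may let $a\to0$ along a sequence for which $s$ converges.

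*Stability.* At $a=0$ and $\mu=\mu_s$, we have $-\mu^2\partial_{\tilde x}^2-\partial_{\tilde y}^2\ge\rho$ on nonzonal functions. The same inequality holds on odd zonal functions, where $\psi_s'$ is the ground state. Inverting it shows that $S\ge0$ on both spaces. The kernel is spanned by $\partial_y\omega_*$, $\rho\Phi\sin\tilde x$ and the unit vector $e\propto\rho\Phi\cos\tilde x$. The even zonal functions are functions of $\omega_*$.

The first argument of Lemma 1 then gives, for mean-zero $\eta$,

$$\langle S\eta,\eta\rangle+C\sum_j\langle\ell_j,\eta\rangle^2\ge c\,\|\eta-\langle\eta,e\rangle e\|^2. \tag{15}$$

Here the $\ell_j$ are the values at $a=0$ of $\partial_y\omega_*$, $a^{-1}\partial_x\omega_*$ and finitely many powers of $\omega_*$. For $a>0$, both $S$ and the $\ell_j$ change by $O(a)$. A unit vector $\eta$ violating (E2) must therefore lie within $O(\sqrt a)$ of $\pm e$.

Such an $\eta$ is orthogonal to the indicator of $Z=\{\psi>\psi_s(0)+a\Phi(0)/2\}$, which is a function of $\omega_*$. On $Z$ we have $e\ge c$. The Cauchy–Schwarz inequality gives $|Z|\le C\sqrt{a|Z|}$, so $|Z|\le Ca$. But $Z$ contains $\{\cos\tilde x>3/4,\ |\tilde y|<c\sqrt a\}$, so $|Z|\ge c\sqrt a$. This contradiction proves (E2) for small $a$.

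*Sensitivity.* We first show that $\|p\|\to0$. By uniqueness, $p$ is even in $x$ and odd in $y$. On that part of $K$ we have $\hat S=QS$, which is uniformly bounded and, by (15), uniformly coercive. Hence $\|p\|\le C\|\varphi\|$ for every competitor $\varphi$ in (11).

At $a=0$ there are smooth $\varphi(y)\in K$ of arbitrarily small norm with $\partial_y\varphi=1$ near the two critical lines. Each is given by the construction in Lemma 3(a), applied to the two annuli between those lines. The same profiles $\beta$ give nearby competitors for small $a$. Thus $\|p\|\to0$.

Now take $\chi=w\sin\tilde x/(1+9sw)$, for which $J\chi=-\delta^2\cos\tilde x\sin3\tilde y+O(a)$. Use $\langle p,J\chi\rangle=-\langle\partial_x\omega_*,\chi\rangle$, together with $w/(1+sw)=(\rho-1)/8s$ and $\langle\rho\Phi\rangle=\mu_s^2\langle\Phi\rangle$. This gives

$$\langle p,\cos\tilde x\sin3\tilde y\rangle=\frac{a(\mu_s^2-1)\langle\Phi\rangle}{16s\delta}+o(a)\ne0 .$$

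This mode has $|k|^2=\delta^{-2}+9\delta^2\approx8.66$ and is forced. Hence $\sigma>0$.

## 9. Discussion and conclusion

Near a stable equilibrium, different features of the flow are lost at different times. A dipole loses its zonal position after a time proportional to $\alpha^{-1/3}$. The meridional position survives for at least $\alpha^{-\gamma}$, for every $\gamma<3/5$, and so does the whole of a zonal flow. The regime survives for a time at least of order $\alpha^{-1}$. At $\alpha=2\times10^{-4}$ the three limiting powers are about 17, 170 and 5000. NO16 report errors comparable to natural variability at a lead time near 30, and a zonal episode lasting about 6000. The comparison is only indicative, since we have not evaluated the constants.

NO16 attributed the poorer predictability of the dipole to instability associated with its vorticity peaks. Theorem 3 shows that the difference arises even when the shapes of both flows are stable. Forcing gives the dipole a slowly varying velocity, and errors in position accumulate. Theorems 1 and 4 show that this loss of position is no obstacle to forecasting the regime or its slow fluctuations.

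The results have limits. They are asymptotic, use viscosity in place of a filter, and concern initial states close to an equilibrium in the enstrophy norm. We do not show that the statistically stationary flow lies that close to one. Condition (E3) excludes the exactly cellular dipole $A=B$, and the exponent $3/5$ is only a lower bound. Whether a complete transition can be forecast remains open, since it carries the flow outside the neighborhood treated here.
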